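\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Hankel operators and one-sided doubling weights]{Hankel operators between Bergman spaces induced by one-sided doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

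\begin{abstract}
We characterize the symbols $f$ for which the big Hankel operator $H^\nu_f:A^p_\om\to L^q_\nu$ is bounded, for all $0<p<\infty$, $1<q<\infty$ and all radial weights $\om,\nu$ satisfying a one-sided doubling condition. For $p<q$ it suffices to test the operator on kernel functions. For $q\le p$ a second, dual condition appears, and we determine exactly the pairs of weights for which it can be omitted. As a consequence, the mean oscillation theorem of Pel\'aez, Per\"al\"a and R\"atty\"a is extended to larger classes of weights and to the whole range of exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hol$ for the analytic functions on the unit disc $\D$, and $dA$ and $dm$ for the normalized Lebesgue measures on $\D$ and on $\T=\partial\D$. By a radial weight we mean an integrable function $\om\ge0$ on $\D$ such that $\om(z)=\om(|z|)$ and $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for all $0\le r<1$. We set $L^p_\om=L^p(\om\,dA)$, $A^p_\om=L^p_\om\cap\Hol$ and $\om(U)=\int_U\om\,dA$. If $P_\nu$ is the orthogonal projection of $L^2_\nu$ onto $A^2_\nu$, the big Hankel operator with symbol $f\in L^q_\nu$ is
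$$
H^\nu_f(g)=fg-P_\nu(fg),\quad g\in H^\infty.
$$
It is bounded from $A^p_\om$ to $L^q_\nu$ when $\|H_f^\nu\|=\sup\{\|H_f^\nu g\|_{L^q_\nu}:g\in H^\infty,\ \|g\|_{A^p_\om}\le1\}$ is finite.

The class $\DD$ is defined by the doubling condition $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$. Its subclass $\DDD$ consists of the weights for which, in addition, $\widehat\om(t)\le C\left(\frac{1-t}{1-r}\right)^\alpha\widehat\om(r)$ for some $\alpha>0$ and all $r\le t$. Pel\'aez and R\"atty\"a \cite[Theorem~7]{PR21} proved that $P_\nu$ is bounded on $L^q_\nu$ for all $\nu\in\DD$ and $1<q<\infty$. Hence
\begin{equation}\label{dist}
\|H^\nu_fg\|_{L^q_\nu}\asymp\dist_{L^q_\nu}(fg,A^q_\nu).
\end{equation}
Li and Wang \cite{LW} recently showed that for $q\ne2$ no other radial weight has a bounded projection. Thus $\DD$ is the natural class for an $L^q$-theory of $H_f^\nu$.

Following the work of Axler \cite{Axler} and Zhu \cite{Zhu}, Hankel operators have usually been described by the behavior of the symbol on hyperbolic discs. Luecking \cite{Lue} characterized the boundedness of a single Hankel operator on the unweighted Bergman space by the local distance to analytic functions. Hu and Lu \cite{HL} did so for one regular weight (a special weight in $\DDD$) and all $1<p,q<\infty$. The two-weight problem for the pair $H^\nu_f$, $H^\nu_{\overline f}$ with $1<p\le q<\infty$ was solved by Pau, Zhao and Zhu \cite{PZZ} for standard weights. Pel\'aez, Per\"al\"a and R\"atty\"a \cite[Theorem~1]{PPR} solved it for $\om\in\DDD$ and radial Bekoll\'e--Bonami weights $\nu$, which also belong to $\DDD$: both operators are bounded if and only if $f$ has a suitably weighted bounded mean oscillation on large hyperbolic discs. For anti-analytic symbols on $A^1_\om$, $\om\in\DDD$, see \cite{DGHY}, and for small Hankel operators and forms see \cite{DRWW,EP}.

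Hyperbolic discs are not adequate for $\DD$. They may have measure zero, and $A^p_\om$ may behave like a Hardy space over arbitrarily long ranges of scales. Our aim is to solve the boundedness problem for a single operator, for all $\om,\nu\in\DD$ and all $0<p<\infty$, $1<q<\infty$. We need some notation. The letters $I,J,K,F,R,V$ denote dyadic arcs of $\T$, including $\T$ itself, and $|I|=m(I)$. Put
$$
S_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1\},\quad \om_I=\om(S_I),\quad k_a(z)=\frac{1-|a|}{1-\overline az},\quad k_I=k_{z_I},
$$
where $z_I$ is $1-|I|$ times the midpoint of $I$. For a sequence $c=(c_I)$ of non-negative numbers and a radial weight $\mu$, let
$$
\|c\|_{t,\mu}=\Big\|\sup_Ic_I\chi_{S_I}\Big\|_{L^t_\mu}.
$$
For a non-negative function $\Phi$ of the arc, define
$$
\|\Phi\|_{\Car(\mu,p,q)}=
\begin{cases}
\sup_I\Phi(I)\mu_I^{-1/p},&p\le q,\\[2pt]
\big\|\big(\Phi(I)\mu_I^{-1/q}\big)_I\big\|_{s,\mu},\quad \frac1s=\frac1q-\frac1p,&q<p.
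\end{cases}
$$
When $\Phi(I)^q$ is the mass given to $S_I$ by a measure, these are the dyadic forms of the conditions in \cite{PR15} that describe the $q$-Carleson measures for $A^p_\mu$.

Let $N$ be any sufficiently large even integer; a lower bound depending on $\om$, $\nu$ and $p$ is given in Section~\ref{aux}. We measure the distance from $f$ to the analytic functions by
$$
G(I)=\inf_{h\in\Hol}\|(f-h)k_I^N\|_{L^q_\nu},\qquad E(I)=\inf_{h\in\Hol}\|(f-h)k_I^{2N}\|_{L^1_\nu},
$$
and for $p>1$ we set
$$
G^*(I)=\Big\|\sup_{J\subset I}\frac{E(J)}{\om_J}\chi_{S_J}\Big\|_{L^{p'}_\om}.
$$

\begin{theorem}\label{main}
Let $\om,\nu\in\DD$, $0<p<\infty$, $1<q<\infty$ and $f\in L^q_\nu$.
\begin{itemize}
\item[(i)] If $p<q$, then $\|H^\nu_f\|\asymp\|G\|_{\Car(\om,p,q)}$.
\item[(ii)] If $q\le p$, then $\|H^\nu_f\|\asymp\|G\|_{\Car(\om,p,q)}+\|G^*\|_{\Car(\nu,q',p')}$.
\end{itemize}
In each case $H^\nu_f:A^p_\om\to L^q_\nu$ is bounded if and only if the right-hand side is finite.
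\end{theorem}

By \eqref{dist} we have $G(I)\asymp\|H^\nu_fk_I^N\|_{L^q_\nu}$. So (i) is a reproducing kernel thesis, of the kind proved by Bonsall \cite{Bon} for the Hardy space. The second term in (ii) has no counterpart in the results on $H^\nu_f$ quoted above. The next theorem says exactly when it is needed.

\begin{theorem}\label{sharp}
Let $\om,\nu\in\DD$ and $1<q\le p<\infty$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $H^\nu_f:A^p_\om\to L^q_\nu$ is bounded for every $f\in L^q_\nu$ with $\|G\|_{\Car(\om,p,q)}<\infty$;
\item[(ii)] $\|H^\nu_f\|\asymp\|G\|_{\Car(\om,p,q)}$ for all $f\in L^q_\nu$;
\item[(iii)] there exist $C,\lambda>0$ such that
\begin{equation}\label{star}
\frac{\widehat\om(r)}{\widehat\om(t)}\le C\left(\frac{\widehat\nu(r)}{\widehat\nu(t)}\right)^\lambda,\quad 0\le r\le t<1.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{star} holds if $\om=\nu$, and it holds for every $\om\in\DD$ if $\nu\in\DDD$. It fails for $\om\equiv1$ and $\nu(r)=(1-r)^{-1}\log^{-2}\frac e{1-r}$. For this pair the reproducing kernel thesis is therefore false even when $p=q=2$.

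We turn to the pair $H^\nu_f$, $H^\nu_{\overline f}$. Let $\widetilde S_I$ be the union of $S_I$ and the squares over the two adjacent arcs of the same length. Define
$$
O_n(f)(I)=\inf_{\deg Q\le n}\|(f-Q)\chi_{\widetilde S_I}\|_{L^q_\nu},
$$
where $Q$ runs over analytic polynomials. Thus $O_0(f)$ is the usual oscillation, without normalization.

\begin{theorem}\label{bmo}
Let $\om,\nu\in\DD$, $0<p<\infty$, $1<q<\infty$ and $f\in L^q_\nu$.
\begin{itemize}
\item[(i)] Assume that $p<q$ or that \eqref{star} holds, and let $n\ge N-1$. Then $H^\nu_f,H^\nu_{\overline f}:A^p_\om\to L^q_\nu$ are both bounded if and only if $O_n(\Real f)$ and $O_n(\Imag f)$ have finite $\Car(\om,p,q)$-norm.
\item[(ii)] Assume that $\nu\in\DDD$, or that $\om=\nu$ and $\frac1p-\frac1q<1$. Then both operators are bounded if and only if $\|O_0(f)\|_{\Car(\om,p,q)}<\infty$.
\end{itemize}
\end{theorem}

Part (ii) covers all the weights and exponents of \cite[Theorem~1]{PPR}, with Carleson squares in place of hyperbolic discs. It also shows that for every $\om\in\DD$ and $1<p<\infty$ the operators $H^\om_f,H^\om_{\overline f}:A^p_\om\to L^p_\om$ are bounded precisely when $f$ has bounded $p$-mean oscillation with respect to $\om$ over Carleson squares. We do not discuss compactness, or weights $\om$ outside $\DD$.

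For the upper estimates we glue local analytic approximants of $f$ and correct the result by solving a $\dbar$-equation. This idea is Luecking's \cite{Lue}. For $q\le p$ we cannot afford to change the approximant on every Whitney box. We change it only at stopping times, in the spirit of Varopoulos \cite{Var} and of sparse domination \cite{Ler}; this is done in Section~\ref{gluing}. The use of a direct and a dual condition is modelled on Sawyer's two-weight theory \cite{Saw} and, for $q<p$, on the sequential testing of H\"anninen, Hyt\"onen and Li \cite{HHL}. The necessity of the dual condition rests on Lemma~\ref{key} in Section~\ref{distances}, which reduces $E(I)$ to a distance in $L^1(\T)/H^1$. Section~\ref{aux} contains auxiliary results, and Theorems~\ref{main}--\ref{bmo} are proved in Sections~\ref{proofmain}--\ref{proofbmo}.

As usual, $p'$ is the conjugate exponent of $p$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constant may depend on the weights, the exponents, $N$, $n$ and the sparseness constants defined below, but never on the functions involved.

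\section{Auxiliary results}\label{aux}

In this section $\mu$ stands for either of $\om,\nu\in\DD$. Put $\mu[t]=\mu(\{1-t\le|z|<1\})$ for $0<t\le1$. Then $\mu[t]\asymp\widehat\mu(1-t)$ and $\mu_I=|I|\,\mu[|I|]$. Iterating the doubling condition, we find an integer $d\ge2$ such that both weights satisfy
\begin{equation}\label{doubling}
\mu[t]\lesssim(t/t')^{d-2}\mu[t'],\quad 0<t'\le t\le1.
\end{equation}
From now on $N$ is any even integer with $N\ge4d\max\{1,1/p\}$.

The boxes $T_I=S_I\cap\{|z|<1-|I|/2\}$ partition $\D$. We write $J\sim I$ if the closures of $T_J$ and $T_I$ meet, and we set $\widetilde T_I=\bigcup_{J\sim I}T_J$. The $i$th dyadic ancestor of $I$ is $I^{(i)}$, understood to be $\T$ for large $i$.

We have $|k_I|\le1$ in $\D$, $|k_I|\asymp1$ in $\widetilde S_I$, and $|k_w|\asymp|k_I|$ for $w\in\widetilde T_I$. The quasi-triangle inequality for $|1-\overline ab|$ and the bound $|1-\overline ab|\ge1-\min\{|a|,|b|\}$ give
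\begin{equation}\label{kernels}
|k_w(z)k_I(w)|\lesssim|k_I(z)|,\qquad\text{and}\qquad |k_J(z)k_I(z)|\lesssim|k_I(z_J)|\quad\text{if }|J|\le|I|.
\end{equation}
In particular, $|k_J|\lesssim|k_I|$ when $J\subset I$. Moreover, for arbitrary $I$ and $J$, we have $|k_I(z_J)|\lesssim|k_I|$ on $S_J$, with comparability on $T_J$. Finally, $|k_I|\asymp2^{-i}$ on $\widetilde S_{I^{(i)}}\setminus\widetilde S_{I^{(i-1)}}$, so \eqref{doubling} yields $\int_\D|k_I|^d\mu\,dA\lesssim\mu_I$. Define
$$
\langle u\rangle_{I,\mu}=\frac1{\mu_I}\int_\D|u||k_I|^d\mu\,dA,\qquad M_\mu u=\sup_I\langle u\rangle_{I,\mu}\chi_{S_I}.
$$

\begin{lemma}\label{maximal}
The operator $M_\mu$ is of weak type $(1,1)$ and is bounded on $L^t_\mu$ for $1<t\le\infty$. Further,
\begin{equation}\label{pointwise}
\sup_{\widetilde T_I}|\phi|^t\lesssim\langle|\phi|^t\rangle_{I,\mu},\quad \phi\in\Hol,\quad 0<t<\infty.
\end{equation}
\end{lemma}

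\begin{proof}
By \eqref{doubling}, $\langle u\rangle_{I,\mu}\lesssim\sum_i2^{-i}\mu_{I^{(i)}}^{-1}\int_{\widetilde S_{I^{(i)}}}|u|\mu\,dA$. Thus $M_\mu u$ is dominated by $\sup_I\chi_{S_I}\mu_I^{-1}\int_{\widetilde S_I}|u|\mu\,dA$. This operator is of weak type $(1,1)$ by the Vitali covering argument, because $\mu(\widetilde S_{I^{(2)}})\lesssim\mu_I$. Interpolation with the trivial bound for $t=\infty$ gives the first assertion.

The function $\psi=|\phi|^t|k_I|^d$ is subharmonic. Hence $\psi(z)\lesssim|I|^{-1}\int_\T\psi(r\xi)\,dm(\xi)$ for $z\in\widetilde T_I$ and $1-|I|/8\le r<1$. Integration in $r$ against the weight gives \eqref{pointwise}.
\end{proof}

A family $\F$ of dyadic arcs is \emph{$\mu$-sparse} with constant $\Lambda$ if $\sum_{F\in\F,\,F\subset K}\mu_F\le\Lambda\mu_K$ for all $K$. It is \emph{$m$-sparse} if the same holds with lengths in place of $\mu$-measures. If $\T\in\F$, then $\pi_\F I$ denotes the smallest member of $\F$ containing $I$. The next lemma collects standard dyadic facts.

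\begin{lemma}\label{sparse}
Let $c=(c_I)$ be non-negative, and let $\F$ be $\mu$-sparse.
\begin{itemize}
\item[(i)] If $0<t<\infty$, then $\sum_{F\in\F}c_F^t\mu_F\lesssim\|c\|_{t,\mu}^t$. Conversely, $\|c\|_{t,\mu}^t$ is dominated by the supremum of these sums over all finite $\mu$-sparse families with $\Lambda=2$.
\item[(ii)] If $0<t<u<\infty$, then $\sum_I(c_I\mu_I^{1/t})^u\lesssim\|c\|^u_{t,\mu}$.
\item[(iii)] If $1<t<\infty$, then $\big\|\sum_{F\in\F}c_F|k_F|^d\big\|_{L^t_\mu}^t\lesssim\sum_{F\in\F}c_F^t\mu_F$.
\item[(iv)] If $1<t<\infty$ and $\|c\|_{t,\mu}<\infty$, there are a $\mu$-sparse family $\V\ni\T$ with $\Lambda=2$ and a sequence $\alpha\ge c$ such that $\alpha_I=\alpha_{\pi_\V I}$ for all $I$ and $\|\alpha\|_{t,\mu}\lesssim\|c\|_{t,\mu}$.
\item[(v)] If $1<q\le p<\infty$, then
$$
\Big(\sum_{F\in\F}c_F^q\Phi(F)^q\Big)^{1/q}\lesssim\|\Phi\|_{\Car(\mu,p,q)}\Big(\sum_{F\in\F}c_F^p\mu_F\Big)^{1/p}.
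$$
Conversely, $\|\Phi\|_{\Car(\mu,p,q)}$ is dominated by the best constant in this inequality over all finite $\mu$-sparse families with $\Lambda=2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume in (i) and (ii) that $c$ is finitely supported. Let $\F_j$ consist of the maximal arcs with $c_I^t>4^j$, and let $\Omega_j=\bigcup_{F\in\F_j}S_F$. Then $\Sigma=\sum_{j\in\mathbb Z}4^j\mu(\Omega_j)\asymp\|c\|_{t,\mu}^t$. The first part of (i) follows from $\sum_{F\in\F,\,c_F^t>4^j}\mu_F\le\Lambda\mu(\Omega_j)$. For the converse, discard those $F\in\F_j$ with $\mu(S_F\cap\Omega_{j+1})>\mu_F/2$. Their contribution to $\Sigma$ is at most $2\sum_j4^j\mu(\Omega_{j+1})=\Sigma/2$. For the remaining arcs the sets $S_F\setminus\Omega_{j+1}$ are pairwise disjoint, so these arcs form a sparse family with $\Lambda=2$.

For (ii), put $\theta=u/t>1$. Since $\mu_J\le(|J|/|K|)\mu_K$ for $J\subset K$, we have $\sum_{J\subset K}\mu_J^\theta\lesssim\mu_K^\theta$. So the sum in (ii) is $\lesssim\sum_j(4^j\mu(\Omega_j))^\theta\le\Sigma^\theta$.

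Pairing the function in (iii) with $v\ge0$ gives $\sum_Fc_F\langle v\rangle_{F,\mu}\mu_F$. Now use H\"older's inequality, (i) and Lemma~\ref{maximal}.

For (iv), let $a_I\ge c_I$ be the $\mu$-average of $\sup_Jc_J\chi_{S_J}$ over $S_I$. Starting from $\T$, let the children of $V\in\V$ be the maximal $J\subset V$ with $a_J>2a_V$. They carry at most half of $\mu_V$, so $\V$ is sparse. Take $\alpha_I=2a_{\pi_\V I}$. Then $\|\alpha\|_{t,\mu}\le2\|a\|_{t,\mu}\lesssim\|c\|_{t,\mu}$ by Lemma~\ref{maximal}.

Part (v) is trivial for $p=q$. For $q<p$, part (i) gives
\begin{equation}\label{sequential}
\|\Phi\|_{\Car(\mu,p,q)}^s\asymp\sup_\F\sum_{F\in\F}\big(\Phi(F)\mu_F^{-1/p}\big)^s,
\end{equation}
and (v) follows from H\"older's inequality and its converse.
\end{proof}

The \emph{$\mu$-blocks} are the families $\{I:2^{-l-1}<\mu[|I|]/\mu[1]\le2^{-l}\}$, $l\ge0$. Each of them consists of finitely many consecutive generations of arcs. Empty blocks are ignored.

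\begin{lemma}\label{blocks}
\begin{itemize}
\item[(i)] A family is $\mu$-sparse if and only if its intersections with the $\mu$-blocks are uniformly $m$-sparse.
\item[(ii)] Let $\F\ni\T$ be sparse for one of the weights $\om,\nu$. For $F\in\F$, let $\R_F\subset\{I:\pi_\F I=F\}$ be uniformly sparse for the other weight. Then $\R=\bigcup_F\R_F$ is the union of an $\om$-sparse family and a $\nu$-sparse family.
\item[(iii)] Condition \eqref{star} holds if and only if $\om[|I|]$ varies by a uniformly bounded factor on each $\nu$-block. In that case every $\om$-sparse family is $\nu$-sparse.
\end{itemize}
\end{lemma}

\begin{proof}
On the $l$th block we have $\mu_J\asymp2^{-l}|J|$. This gives the necessity in (i), and summation of a geometric series in $l$ gives the sufficiency.

For (ii), call a non-empty intersection $\mathcal B$ of an $\om$-block and a $\nu$-block a joint block. Let $K\in\mathcal B$, and let $R\in\R\cap\mathcal B$ with $R\subset K$. Then either $\pi_\F R=\pi_\F K$, or $\pi_\F R$ is contained in $K$ and belongs to $\mathcal B$. Hence (i) gives
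$$
\sum_{R\in\R\cap\mathcal B,\,R\subset K}|R|\lesssim|K|+\sum_{F\in\F\cap\mathcal B,\,F\subset K}|F|\lesssim|K|.
$$
So the families $\R\cap\mathcal B$ are uniformly $m$-sparse. Every joint block contains the first generation of its $\om$-block or the first generation of its $\nu$-block. Each $\om$-block contains exactly one joint block of the first kind, so by (i) the union of the corresponding families $\R\cap\mathcal B$ is $\om$-sparse. The union over the joint blocks of the second kind is $\nu$-sparse for the same reason.

In (iii), the bounded variation is immediate from \eqref{star}. Conversely, the scales between $1-t$ and $1-r$ meet $O(1+\log(\widehat\nu(r)/\widehat\nu(t)))$ of the $\nu$-blocks. Crossing each of them changes $\om[\cdot]$ by a bounded factor, and \eqref{star} follows. If \eqref{star} holds, each $\nu$-block meets a bounded number of $\om$-blocks, and (i) gives the last assertion.
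\end{proof}

\section{Distances to analytic functions}\label{distances}

From now on $f\in L^q_\nu$. We may assume that $f\notin A^q_\nu$, so that $E(I)>0$ for all $I$. Put
$$
\beta_I=\frac{E(I)}{\nu_I},\qquad A_I(u)=\frac1{\nu_I}\int_\D|u||k_I|^{3N}\nu\,dA,
$$
and
$$
f^\flat(z)=\inf_{h\in A^1_\nu}\big(|f(z)-h(z)|+A_I(f-h)\big),\quad z\in T_I.
$$
The function $f^\flat$ is measurable, because the infimum may be restricted to a countable dense set of polynomials. Applying \eqref{pointwise} to $\phi k_I^{3N-d}$ gives
\begin{equation}\label{AI}
\sup_{\widetilde T_I}|\phi|\lesssim A_I(\phi),\quad \phi\in\Hol.
\end{equation}
The case $q\le p$ is governed by the inequality
\begin{equation}\label{form}
\sum_{F\in\F}c_F\gamma_FE(F)\lesssim B\|c\|_{p,\om}\|\gamma\|_{q',\nu},\quad c,\gamma\ge0,
\end{equation}
for various families $\F$ and constants $B$.

\begin{lemma}\label{forward}
Let $1<q\le p<\infty$ and $B=\min\{\|H^\nu_f\|,\|G\|_{\Car(\om,p,q)}\}$. Then
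\begin{equation}\label{fwd}
\Big\|\sum_Ic_If^\flat\chi_{T_I}\Big\|_{L^q_\nu}+\|(c_I\beta_I)_I\|_{q,\nu}\lesssim B\|c\|_{p,\om},\quad c\ge0,
\end{equation}
and \eqref{form} holds for every $\nu$-sparse family.
\end{lemma}

\begin{proof}
Let $\V$ and $\alpha$ be given by Lemma~\ref{sparse}(iv) for $c$, $p$ and $\om$. Put $h_V=P_\nu(fk_V^N)/k_V^N$, so that $(f-h_V)k_V^N=H^\nu_fk_V^N$. Let $U=\sup_{V\in\V}\alpha_V|H_f^\nu k_V^N|$. If $V=\pi_\V I$, then $|k_I|\lesssim|k_V|$. Using $h_V$ as a competitor, we obtain $c_I\beta_I\lesssim M_\nu U$ on $S_I$ and $c_If^\flat\lesssim U+M_\nu U$ on $T_I$. The left side of \eqref{fwd} is therefore $\lesssim\|U\|_{L^q_\nu}$.

By \eqref{dist} and Lemma~\ref{sparse}(i),(v),
$$
\|U\|_{L^q_\nu}^q\lesssim\sum_V\alpha_V^qG(V)^q\lesssim\|G\|_{\Car(\om,p,q)}^q\|c\|_{p,\om}^q.
$$
To get the other bound, we may assume by monotone convergence that the supremum defining $U$ is over finitely many arcs. With independent random signs $\e_V$, Jensen's inequality and Lemma~\ref{sparse}(i),(iii) give
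$$
\|U\|_{L^q_\nu}^q\le\mathbb E\Big\|H^\nu_f\sum_V\e_V\alpha_Vk_V^N\Big\|_{L^q_\nu}^q\lesssim\|H^\nu_f\|^q\|c\|_{p,\om}^q.
$$
This proves \eqref{fwd}. Since $E(F)=\beta_F\nu_F$, the last assertion follows from \eqref{fwd}, H\"older's inequality and Lemma~\ref{sparse}(i).
\end{proof}

To obtain \eqref{form} for $\om$-sparse families we need a finer estimate of $E(I)$. Let $4\tau_I$ be the length of the shortest arcs in the $\nu$-block of $I$, and let $L_I=\{1-2\tau_I\le|z|<1\}$. Then $\tau_I\le|I|/4$ and $\nu[\tau_I]\asymp\nu[|I|]$.

\begin{lemma}\label{key}
For every $I$,
$$
E(I)\lesssim\int_\D f^\flat|k_I|^N\nu\,dA+\sum_{|J|=\tau_I}|k_I(z_J)|^NE(J)+\sup_{\|a\|_{H^\infty}\le1}\Big|\int_{L_I}fk_I^Nza\,\nu\,dA\Big|.
$$
\end{lemma}

\begin{proof}
Write $\tau=\tau_I$, $L=L_I$ and $L'=\{1-\tau\le|z|<1\}$. Denote the three terms on the right by $E_1$, $E_2$ and $E_3$.

\smallskip
\noindent{\bf Step 1. Reduction to $L$.} For $w\in\D\setminus L$ define
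$$
\mathcal Su(w)=\frac1{\nu[\tau]}\int_{L'}u(z)\frac z{z-w}\left(\frac{1-|w|^2}{1-\overline wz}\right)^{3N}\nu(z)\,dA(z).
$$
Cauchy's formula on each circle shows that $\mathcal Sh=h$ for $h\in A^1_\nu$. Since $|z-w|\ge(1-|w|)/2$ for $z\in L'$,
\begin{equation}\label{sweep}
|\mathcal Su(w)|\lesssim\frac1{(1-|w|)\nu[\tau]}\int_{L'}|u||k_w|^{3N}\nu\,dA.
\end{equation}
For $w\in T_J\setminus L$, the right side is $\lesssim A_J(u)\nu[|J|]/\nu[\tau]$. As $f-\mathcal Sf$ does not change when an analytic function is subtracted from $f$, we get $|f-\mathcal Sf|(w)\lesssim f^\flat(w)\nu[|J|]/\nu[\tau]$. Now $|k_I(w)|\le\min\{1,|I|/(1-|w|)\}$ and \eqref{doubling} give $|k_I(w)|^N\nu[|J|]\lesssim\nu[\tau]$. Therefore
$$
\int_{\D\setminus L}|f-\mathcal Sf||k_I|^{2N}\nu\,dA\lesssim E_1.
$$

Next, \eqref{kernels} gives $|k_w(z)|^{3N}|k_I(w)|^{2N}\lesssim|k_I(z)|^N|k_w(z)|^2|k_I(w)|^N$. The mean of $|k_w(z)|^2/(1-|w|)$ over each circle $|w|=r$ is at most $1$. Also, $\int_\D\min\{1,|I|/(1-|w|)\}^N\nu(w)\,dA(w)\lesssim\nu[\tau]$ by \eqref{doubling}. Hence \eqref{sweep} and Fubini's theorem yield
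$$
\int_{\D\setminus L}|\mathcal Su||k_I|^{2N}\nu\,dA\lesssim\int_{L'}|u||k_I|^N\nu\,dA.
$$
Since $f-h=f-\mathcal Sf+\mathcal S(f-h)$ on $\D\setminus L$, we conclude that
\begin{equation}\label{step1}
E(I)\lesssim E_1+\inf_{h\in A^1_\nu}\int_L|fk_I^N-h|\nu\,dA.
\end{equation}

\smallskip
\noindent{\bf Step 2. Passage to the circle.} Let $M=1/\tau$, an integer, and note that $|z|^M\asymp1$ on $L$. Let $\phi$ be a polynomial, and put $\psi=z^{-M}\phi$ and $e=\|z^Mfk_I^N-\phi\|_{L^1_\nu}$. Then $\int_L|fk_I^N-\psi|\nu\,dA\lesssim e$. For $a\in H^\infty$, the function $\psi za$ has the same mean over all circles centered at the origin. Thus the duality $(L^1(\T)/H^1)^*=zH^\infty$ gives
$$
\nu[2\tau]\dist_{L^1(\T)}(\psi,H^1)=\sup_{\|a\|_{H^\infty}\le1}\Big|\int_L\psi za\,\nu\,dA\Big|\lesssim E_3+e.
$$
If $h\in H^1$, then $z^M(\psi-h)\in H^1$. By the monotonicity of integral means,
$$
\int_L|\psi-h|\nu\,dA\lesssim\nu[2\tau]\|\psi-h\|_{L^1(\T)}.
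$$
Polynomials are dense in $A^1_\nu$, so the infimum in \eqref{step1} is $\lesssim E_3+\dist_{L^1_\nu}(z^Mfk_I^N,A^1_\nu)$.

\smallskip
\noindent{\bf Step 3. The remaining distance.} With $r=1-\tau$,
$$
\int_\T\xi^Mk_{r\xi}(z)^{3N}\,dm(\xi)=\tau^{3N}\binom{M+3N-1}{M}r^Mz^M,
$$
and the coefficient of $z^M$ is comparable to $\tau$. If $\xi\in J$ and $|J|=\tau$, then $|k_{r\xi}^{3N}k_I^N|\lesssim|k_I(z_J)|^N|k_J|^{2N}$ by \eqref{kernels}. Consequently,
$$
\dist_{L^1_\nu}(z^Mfk_I^N,A^1_\nu)\lesssim\frac1\tau\int_\T\dist_{L^1_\nu}(fk_{r\xi}^{3N}k_I^N,A^1_\nu)\,dm(\xi)\lesssim E_2.\qedhere
$$
\end{proof}

\section{Gluing of analytic approximants}\label{gluing}

The first lemma is a version of Luecking's construction \cite{Lue}. We allow several functions $g_i$ at once, because this is needed for the necessity when $q<p$.

\begin{lemma}\label{glue}
Let $1<q<\infty$, and let $h_I\in A^1_\nu$ be given for each $I$. Let $(g_i)$ be a finite sequence in $H^\infty$. Put
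$$
\delta_I=\max_{J\sim I}\sup_{T_I}|h_I-h_J|,\qquad b_I=\Big(\sum_i\sup_{T_I}|g_i|^q\Big)^{1/q}.
$$
Then
$$
\Big(\sum_i\|H^\nu_fg_i\|_{L^q_\nu}^q\Big)^{1/q}\lesssim\Big\|\sum_Ib_I|f-h_I|\chi_{T_I}\Big\|_{L^q_\nu}+\Big\|\sum_Ib_I\delta_I|k_I|^d\Big\|_{L^q_\nu}.
$$
\end{lemma}

\begin{proof}
Assume that the right side is finite. Then $\sum_Ib_I\delta_I|I|^d<\infty$. Take a smooth partition of unity $(\psi_J)$ such that $|\nabla\psi_J|\lesssim|J|^{-1}$ and $\psi_J$ vanishes near $T_I$ unless $J\sim I$. Let $\Psi=\sum_J\psi_Jh_J$. On $T_I$ we have $\Psi-h_I=\sum_J\psi_J(h_J-h_I)$, and hence $|\Psi-h_I|+|I||\dbar\Psi|\lesssim\delta_I$. Define
$$
u_i(z)=\int_\D\frac{g_i(w)\dbar\Psi(w)}{z-w}\left(\frac{1-|w|^2}{1-\overline wz}\right)^ddA(w).
$$
Since $\int_{T_I}|z-w|^{-1}dA(w)\lesssim|I|$, the integral converges locally uniformly and
$$
|u_i|\lesssim\sum_I\delta_I\Big(\sup_{T_I}|g_i|\Big)|k_I|^d.
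$$
Moreover $\dbar u_i=g_i\dbar\Psi$, so $\Psi g_i-u_i$ is analytic. By \eqref{dist}, $\|H^\nu_fg_i\|_{L^q_\nu}\lesssim\|(f-\Psi)g_i+u_i\|_{L^q_\nu}$. The assertion follows from Minkowski's inequality in $\ell^q$.
\end{proof}

In the applications we use the following consequence of \eqref{AI}:
\begin{equation}\label{jump}
\sup_{T_I}|h_I-h_J|\lesssim A_I(f-h_I)+A_J(f-h_J),\quad J\sim I.
\end{equation}

\begin{proposition}\label{suff}
Let $1<q\le p<\infty$ and $B\ge\min\{\|H^\nu_f\|,\|G\|_{\Car(\om,p,q)}\}$. Assume that \eqref{form} holds for every $\om$-sparse family. Then, for all finite sequences $(g_i)$ in $H^\infty$,
\begin{equation}\label{vector}
\Big(\sum_i\|H^\nu_fg_i\|_{L^q_\nu}^q\Big)^{1/q}\lesssim B\Big\|\Big(\sum_i|g_i|^q\Big)^{1/q}\Big\|_{L^p_\om}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $g=(\sum_i|g_i|^q)^{1/q}$ by $\|g\|_{L^p_\om}=1$, and put $c_I=(\sum_i\sup_{\widetilde T_I}|g_i|^q)^{1/q}$. By \eqref{pointwise} and Minkowski's inequality, $c_I\lesssim\langle g\rangle_{I,\om}$, and so $\|c\|_{p,\om}\lesssim1$. Lemma~\ref{sparse}(iv) provides an $\om$-sparse family $\F$ and a sequence $\alpha\ge c$ with $\alpha_I=\alpha_{\pi_\F I}$ and $\|\alpha\|_{p,\om}\lesssim1$.

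\smallskip
\noindent{\bf The approximants.} For each arc $R$ choose $\phi_R\in A^1_\nu$ with $\|(f-\phi_R)k_R^{2N}\|_{L^1_\nu}\le2E(R)$. If $J\subset R$, then $A_J(f-\phi_R)\lesssim M_\nu((f-\phi_R)k_R^{2N})$ on $S_J$. By the weak type estimate there is a constant $C_0\ge2$ such that the maximal arcs $J\subsetneq R$ with
\begin{equation}\label{stop}
A_J(f-\phi_R)>C_0\beta_R
\end{equation}
satisfy $\sum\nu_J\le\nu_R/2$.

We construct a family $\R\supset\F$ starting from $\T$. The children of $R\in\R$ are the maximal arcs $J\subsetneq R$ which either belong to $\F$ or satisfy \eqref{stop}. Each family $\{R\in\R:\pi_\F R=F\}$ is then $\nu$-sparse with $\Lambda=2$. By Lemma~\ref{blocks}(ii), Lemma~\ref{forward} and the hypothesis, \eqref{form} holds for $\R$.

Write $\pi=\pi_\R$ and $h_I=\phi_{\pi I}$. By construction,
\begin{equation}\label{good}
A_I(f-h_I)\le C_0\beta_{\pi I},\qquad c_I\le\alpha_I=\alpha_{\pi I}.
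\end{equation}
We estimate the two terms of Lemma~\ref{glue} for this choice of $h_I$.

\smallskip
\noindent{\bf The first term.} For any $h\in A^1_\nu$, \eqref{AI} and \eqref{good} give
$$
|f-h_I|\lesssim|f-h|+A_I(f-h)+\beta_{\pi I}\quad\text{on }T_I.
$$
Hence $b_I|f-h_I|\lesssim\alpha_If^\flat+\alpha_{\pi I}\beta_{\pi I}$ on $T_I\subset S_{\pi I}$. By \eqref{fwd}, the first term is $\lesssim B$.

\smallskip
\noindent{\bf The second term.} For $R\in\R$, let $\partial_R$ consist of the arcs $I$ such that $\pi I=R$ and $\pi J\ne R$ for some $J\sim I$. Since $h_I=h_J$ when $\pi I=\pi J$, and $b_I\le\min\{c_I,c_J\}$ when $J\sim I$, \eqref{jump} and \eqref{good} yield
\begin{equation}\label{boundary}
\sum_Ib_I\delta_I|k_I|^d\lesssim\sum_{R\in\R}\alpha_R\beta_R\sum_{I\in\partial_R}|k_I|^d.
\end{equation}

We claim that the families $\partial_R$ are uniformly $m$-sparse. If $I\in\partial_R$, then the closure of $I$ contains an endpoint of an arc $R'$ with $|R'|\ge|I|/2$, where $R'$ is $R$ or a child of $R$. For a fixed $R'$, the arcs $I\subset K$ of this kind have total length $\lesssim\min\{|R'|,|K|\}$, and there are none unless $R'$ has an endpoint in the closure of $K$. The children of $R$ are disjoint, so the sum of these minima is $\lesssim|K|$. This proves the claim, and by Lemma~\ref{blocks}(i) the families $\partial_R$ are uniformly $\nu$-sparse.

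Let $v\ge0$ with $\|v\|_{L^{q'}_\nu}=1$, and let $\gamma_I$ be the $\nu$-average of $M_\nu v$ over $S_I$. Then $\|\gamma\|_{q',\nu}\lesssim1$. Lemma~\ref{sparse}(i) with $t=1$ gives
$$
\int_\D\sum_{I\in\partial_R}|k_I|^dv\,\nu\,dA=\sum_{I\in\partial_R}\langle v\rangle_{I,\nu}\nu_I\lesssim\gamma_R\nu_R.
$$
Thus the pairing of \eqref{boundary} with $v$ is $\lesssim\sum_{R\in\R}\alpha_R\gamma_RE(R)\lesssim B$. This proves \eqref{vector}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We first show that the hypothesis of Proposition~\ref{suff} is necessary.

\begin{proposition}\label{nec}
Let $1<q\le p<\infty$. Then \eqref{form} holds with $B=\|H^\nu_f\|$ for every $\om$-sparse family $\F$.
\end{proposition}

\begin{proof}
We may assume that $\F$ is finite and that $\|c\|_{p,\om}=\|\gamma\|_{q',\nu}=1$. By Lemma~\ref{sparse}(iv) we may also assume that $\gamma_I=\gamma_{\pi I}$, where $\pi=\pi_\V$ and $\V$ is $\nu$-sparse. Add to $\V$ the first generation of each $\nu$-block. The new family is still $\nu$-sparse, the identity $\gamma_I=\gamma_{\pi I}$ persists, and now $L_I=L_{\pi I}$ for all $I$. In the sums below $F$ runs over $\F$ and $V$ over $\pi(\F)$. Define
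$$
X=\sum_Fc_F|k_F|^{N/2},\qquad Y=\sum_V\gamma_V|k_V|^{N/2}.
$$
Lemma~\ref{sparse}(i),(iii) gives $\|X\|_{L^p_\om}+\|Y\|_{L^{q'}_\nu}\lesssim1$. By \eqref{kernels},
\begin{equation}\label{XY}
\sum_Fc_F\gamma_F|k_F|^N\lesssim XY,\qquad \|(X(z_J))_J\|_{p,\om}+\|(Y(z_J))_J\|_{q',\nu}\lesssim1,
\end{equation}
and $X\asymp X(z_J)$ on $T_J$. We apply Lemma~\ref{key} to each $E(F)$ and estimate the three resulting sums.

By \eqref{XY} and \eqref{fwd}, the first sum is $\lesssim\int_\D f^\flat XY\nu\,dA\lesssim\|H_f^\nu\|$.

Let $\mathcal J$ be the family of all $J$ such that $|J|=\tau_I$ for some $I$. Since $\tau_I$ depends only on the $\nu$-block of $I$, and $\nu[\tau_I]\asymp\nu[|I|]$, this family has boundedly many generations in each $\nu$-block. So it is $\nu$-sparse. By \eqref{XY} and Lemma~\ref{forward}, the second sum is
$$
\lesssim\sum_{J\in\mathcal J}X(z_J)Y(z_J)E(J)\lesssim\|H^\nu_f\|.
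$$

For the third sum, let $\|a_F\|_{H^\infty}\le1$, and let $\e_V$ be independent random signs. Put
$$
g=\sum_V\e_V\sum_{\pi F=V}c_Fa_F\frac{k_F^N}{k_V^{N/2}},\qquad v=\sum_V\e_V\gamma_Vzk_V^{N/2}\chi_{L_V}.
$$
Then $g\in H^\infty$, $|g|\lesssim X$ and $|v|\le Y$. On each circle centered at the origin, $v$ has only positive frequencies. Hence $\int_\D\phi v\,\nu\,dA=0$ for all $\phi\in A^q_\nu$, and so
$$
\Big|\sum_Fc_F\gamma_F\int_{L_F}fk_F^Nza_F\,\nu\,dA\Big|=\Big|\mathbb E\int_\D fgv\,\nu\,dA\Big|=\Big|\mathbb E\int_\D(H^\nu_fg)v\,\nu\,dA\Big|\lesssim\|H^\nu_f\|.
$$
Taking the supremum over the functions $a_F$ bounds the third sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Since $Np\ge d$, we have $G(I)\le\|H^\nu_fk_I^N\|_{L^q_\nu}\lesssim\|H^\nu_f\|\om_I^{1/p}$.

Conversely, assume that $G(I)\le\om_I^{1/p}$ for all $I$. Apply Lemma~\ref{glue} to a single $g\in H^\infty$, with $h_I=P_\nu(fk_I^N)/k_I^N$. H\"older's inequality gives $A_I(f-h_I)\lesssim G(I)\nu_I^{-1/q}$, so $\delta_I\lesssim\om_I^{1/p}\nu_I^{-1/q}$ by \eqref{jump}. With $x_I=b_I\om_I^{1/p}$ we obtain
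$$
\|H^\nu_fg\|_{L^q_\nu}\lesssim\|x\|_{\ell^q}+\Big\|\sum_Ix_I\nu_I^{-1/q}|k_I|^d\Big\|_{L^q_\nu}.
$$
Fix $t$ with $\max\{1,p\}<t<q$. Lemma~\ref{maximal}, applied to $|g|^{p/2}\in L^2_\om$, gives $\|b\|_{p,\om}\lesssim\|g\|_{A^p_\om}$. Hence $\|x\|_{\ell^q}\le\|x\|_{\ell^t}\lesssim\|g\|_{A^p_\om}$ by Lemma~\ref{sparse}(ii). Since $t'>q'$, the same lemma shows that the pairing of the last series with $v\ge0$ equals
$$
\sum_Ix_I\nu_I^{1/q'}\langle v\rangle_{I,\nu}\lesssim\|x\|_{\ell^t}\|M_\nu v\|_{L^{q'}_\nu}\lesssim\|g\|_{A^p_\om}\|v\|_{L^{q'}_\nu}.
$$
This proves (i).

\smallskip
(ii) Put $x_J=E(J)/\om_J$. We begin with the upper estimate. Let $\F$ be $\om$-sparse. To verify \eqref{form}, we may assume as before that $\gamma_I=\gamma_{\pi_\V I}$ for a $\nu$-sparse family $\V$. H\"older's inequality and Lemma~\ref{sparse}(i),(v) give
\begin{align*}
\sum_{F\in\F}c_F\gamma_FE(F)&\lesssim\|c\|_{p,\om}\Big(\sum_{V\in\V}\gamma_V^{p'}\sum_{F\in\F,\,F\subset V}x_F^{p'}\om_F\Big)^{1/p'}\\
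&\lesssim\|c\|_{p,\om}\Big(\sum_{V\in\V}\gamma_V^{p'}G^*(V)^{p'}\Big)^{1/p'}\lesssim\|G^*\|_{\Car(\nu,q',p')}\|c\|_{p,\om}\|\gamma\|_{q',\nu}.
\end{align*}
Proposition~\ref{suff} now yields $\|H^\nu_f\|\lesssim\|G\|_{\Car(\om,p,q)}+\|G^*\|_{\Car(\nu,q',p')}$.

Conversely, let $B=\|H^\nu_f\|<\infty$. Propositions~\ref{nec} and~\ref{suff} show that \eqref{vector} holds. Apply it to $g_F=c_Fk_F^N$, where $F$ runs over a finite $\om$-sparse family. By Lemma~\ref{sparse}(iii),
$$
\Big(\sum_Fc_F^qG(F)^q\Big)^{1/q}\lesssim B\Big\|\sum_Fc_F|k_F|^N\Big\|_{L^p_\om}\lesssim B\Big(\sum_Fc_F^p\om_F\Big)^{1/p}.
$$
Hence $\|G\|_{\Car(\om,p,q)}\lesssim B$ by Lemma~\ref{sparse}(v).

By the same lemma, it remains to prove that $\sum_{V\in\V}c_V^{p'}G^*(V)^{p'}\lesssim B^{p'}$ whenever $\V$ is finite and $\nu$-sparse and $\sum_Vc_V^{q'}\nu_V\le1$. We may assume that $\T\in\V$. Put $\gamma_I=\sum_{V\supset I}c_V$, so that $\gamma_I=\gamma_{\pi_\V I}$. Then $\|\gamma\|_{q',\nu}\lesssim1$ by Lemma~\ref{sparse}(iii). Let $x^V$ be the restriction of $x$ to $\{J:\pi_\V J=V\}$. We have $G^*(V)^{p'}\le\sum_{V'\in\V,\,V'\subset V}\|x^{V'}\|_{p',\om}^{p'}$, and therefore
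$$
\sum_Vc_V^{p'}G^*(V)^{p'}\le\sum_V\gamma_V^{p'}\|x^V\|_{p',\om}^{p'}.
$$
In view of Lemma~\ref{sparse}(i), it suffices to bound $\Sigma=\sum_{R\in\R}(\gamma_Rx_R)^{p'}\om_R$, where $\R=\bigcup_V\R_V$ and each $\R_V\subset\{J:\pi_\V J=V\}$ is finite and $\om$-sparse with $\Lambda=2$. Lemma~\ref{blocks}(ii), Lemma~\ref{forward} and Proposition~\ref{nec} show that \eqref{form} holds for $\R$. Put $\alpha_R=(\gamma_Rx_R)^{p'-1}$ for $R\in\R$, and $\alpha_I=0$ otherwise. Then $\|\alpha\|_{p,\om}^p\le\Sigma$, and
$$
\Sigma=\sum_{R\in\R}\alpha_R\gamma_RE(R)\lesssim B\,\Sigma^{1/p}.
$$
Thus $\Sigma\lesssim B^{p'}$, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}

Assume (iii). By Lemma~\ref{blocks}(iii) every $\om$-sparse family is $\nu$-sparse. Hence Lemma~\ref{forward} and Proposition~\ref{suff} give $\|H^\nu_f\|\lesssim\|G\|_{\Car(\om,p,q)}$. The reverse inequality is part of Theorem~\ref{main}. Thus (iii) implies (ii), and (ii) clearly implies (i).

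Assume (i). As functions of $f$, the quantities $G(I)$ are continuous seminorms on $L^q_\nu/A^q_\nu$, and $G(\T)$ is the quotient norm. By Fatou's lemma, the classes with $\|G\|_{\Car(\om,p,q)}<\infty$ form a Banach space. The map $f\mapsto H^\nu_fg$ is continuous on this space for each $g\in H^\infty$. The uniform boundedness principle therefore gives (ii).

It remains to show that (ii) is false when \eqref{star} fails. Let $\kappa\in\mathbb N$ be arbitrary. By Lemma~\ref{blocks}(iii) and \eqref{doubling}, some $\nu$-block contains generations of lengths $\frac14\ge t_1>\dots>t_\kappa$ such that $w_j=\om[t_j]$ satisfies $w_{j+1}\le w_j/2$. Put $M_j=1/t_j$ and $\sigma=\nu[t_1]\asymp\nu[t_\kappa]$, and define
$$
f=\sigma^{-1/q}\sum_{j=1}^\kappa w_j^{1/p}f_j,\qquad f_j(z)=z^{-M_j}\chi_{\{|z|\ge1-t_j\}}(z).
$$
We will show, with constants independent of $\kappa$, that
\begin{equation}\label{example}
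\|H^\nu_f\|\gtrsim\kappa^{1-\frac1p}\qquad\text{and}\qquad\|G\|_{\Car(\om,p,q)}\lesssim\kappa^{\frac1q-\frac1p}.
\end{equation}
Since $q>1$, this contradicts (ii).

Let $g=\sum_jw_j^{-1/p}z^{M_j-1}$. We have $|z|^{M_j-1}\lesssim\sum_{|J|=t_j}|k_J(z)|^d$, and the arcs of lengths $t_1,\dots,t_\kappa$ form an $\om$-sparse family. So Lemma~\ref{sparse}(iii) gives $\|g\|_{A^p_\om}\lesssim\kappa^{1/p}$. The function $v=z\chi_{\{|z|\ge1-t_\kappa\}}$ annihilates $A^q_\nu$, and $\|v\|_{L^{q'}_\nu}\le\sigma^{1/q'}$. Moreover,
$$
\int_\D fgv\,\nu\,dA=\kappa\sigma^{-1/q}\nu[t_\kappa]\asymp\kappa\sigma^{1/q'}.
$$
This proves the first inequality in \eqref{example}.

For the second one, put $\ell=N/2\ge2d$. We claim that
\begin{equation}\label{taylor}
\inf_{h\in\Hol}\|(f_j-h)k_I^N\|_{L^q_\nu}\lesssim(\sigma|I|)^{1/q}\min\{1,|I|/t_j\}^\ell.
\end{equation}
If $|I|\ge t_j/4$, take $h=0$ and use that $|f_j|\le4$ and that $|k_I|^{Nq}$ has mean $\lesssim|I|$ on every circle. If $|I|<t_j/4$, let $h$ be the Taylor polynomial of $z^{-M_j}$ at $z_I$ of degree $\ell-1$. Then
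$$
|f_j(z)-h(z)|\lesssim(|z-z_I|/t_j)^\ell\le(|I|/t_j)^\ell|k_I(z)|^{-\ell},\quad z\in\D.
$$
Indeed, for $|z-z_I|\le t_j/2$ this is Taylor's formula, and otherwise $f_j$ and each term of $h$ obey the bound separately. Since $\|k_I^{N-\ell}\|_{L^q_\nu}^q\lesssim\nu_I\le\sigma|I|$, \eqref{taylor} follows.

For $t\le t_j$, \eqref{doubling} gives $(t/t_j)^\ell\lesssim(\om[t]/w_j)^{2/p}$. Hence \eqref{taylor} yields
$$
\frac{G(I)}{\om_I^{1/p}}\lesssim|I|^{\frac1q-\frac1p}\theta(|I|),\qquad\theta(t)=\sum_{j=1}^\kappa\min\Big\{\frac{w_j}{\om[t]},\frac{\om[t]}{w_j}\Big\}^{1/p}.
$$
Since $w_{j+1}\le w_j/2$, we have $\theta\lesssim1$, which settles the case $p=q$. Let $q<p$. The maxima of $\theta$ over the $\om$-blocks have sum $\lesssim\kappa$. By Lemma~\ref{blocks}(i), the members of an $\om$-sparse family lying in one $\om$-block have total length $\lesssim1$. Therefore \eqref{sequential} gives $\|G\|_{\Car(\om,p,q)}^s\lesssim\kappa$. This proves \eqref{example} and the theorem.\hfill$\Box$

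\section{Mean oscillation}\label{proofbmo}

This section contains the proof of Theorem~\ref{bmo}. The operators $H^\nu_f$ and $H^\nu_{\overline f}$ are both bounded if and only if $H^\nu_{\Real f}$ and $H^\nu_{\Imag f}$ are. Also, $O_0(f)\asymp O_0(\Real f)+O_0(\Imag f)$. So we assume that $f$ is real-valued, and we write $O_n=O_n(f)$ and $\|\cdot\|_\Car=\|\cdot\|_{\Car(\om,p,q)}$. Under the hypotheses of Theorem~\ref{bmo}, Theorems~\ref{main} and~\ref{sharp} give $\|H^\nu_f\|\asymp\|G\|_\Car$ for every admissible $N$.

We use two simple facts. First, by \eqref{doubling},
\begin{equation}\label{ancestor}
\|I\mapsto\Phi(I^{(i)})\|_\Car\lesssim2^{id\max\{1,1/p\}}\|\Phi\|_\Car.
\end{equation}
Second, Lagrange interpolation at $n+1$ well separated points shows that, if $\deg Q\le n$,
\begin{equation}\label{poly}
\sup_\D|Qk_I^n|^q\lesssim\frac1{|I|}\int_I|Q(r\xi)|^q\,dm(\xi),\quad 1-\frac{|I|}2\le r<1.
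\end{equation}
Integration in $r$ gives $\sup_\D|Qk_I^n|\lesssim\nu_I^{-1/q}\|Q\chi_{S_I}\|_{L^q_\nu}$. Let $Q_I$ be a polynomial which attains $O_n(I)$. Since $\widetilde S_I\subset\widetilde S_{I^{(1)}}$, it follows that
\begin{equation}\label{chain}
|Q_I-Q_{I^{(1)}}|\lesssim|k_I|^{-n}\nu_I^{-1/q}O_n(I^{(1)})\quad\text{in }\D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{bmo}(i)]
The sufficiency is the chaining argument of Campanato \cite{Cam}. On $\widetilde S_{I^{(j)}}$, \eqref{chain} gives
$$
|f-Q_I|\lesssim|f-Q_{I^{(j)}}|+2^{jn}\nu_I^{-1/q}\sum_{i\le j}O_n(I^{(i)}).
$$
Define $G$ with an exponent $N_1$ in place of $N$, and use $Q_I$ as a competitor. Summation over the sets $\widetilde S_{I^{(j)}}\setminus\widetilde S_{I^{(j-1)}}$ yields
$$
G(I)\lesssim\sum_i2^{-i(N_1-n-d)}O_n(I^{(i)}).
$$
For $N_1$ large, \eqref{ancestor} gives $\|H^\nu_f\|\lesssim\|O_n\|_\Car$.

For the necessity we show that $O_{N-1}(I)\lesssim G(I)$. Let $h$ be a polynomial with $\|(f-h)k_I^N\|_{L^q_\nu}\le2G(I)$. Denote by $M_q(r,\cdot)$ the $L^q$-mean over $|z|=r$, and put $e(r)=M_q(r,k_I^N\Imag h)$. Since $f$ is real, $\int_0^1e(r)^q\nu(r)r\,dr\lesssim G(I)^q$.

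Fix $r$ and let $b=rz_I$. The functions $Q(\xi)(1-\overline b\xi)^{-N}$ with $\deg Q<N$ form the orthogonal complement of $\big(\frac{\xi-b}{1-\overline b\xi}\big)^NH^2$ in $H^2$. This space is invariant under Toeplitz operators with anti-analytic symbols. Apply the Riesz projection on the circle $|z|=r$ to the identity $hk_I^N=\overline hk_I^N+2ik_I^N\Imag h$. By the theorem of M.~Riesz, we obtain a polynomial $Q_r$ of degree less than $N$ such that
$$
M_q(r,(h-Q_r)k_I^N)\lesssim e(r).
$$
Choose $r_0\ge1-|I|/2$ with $e(r_0)^q\nu[|I|/2]\lesssim G(I)^q$. For $r\le r_0$, the monotonicity of integral means gives $M_q(r,(h-Q_{r_0})k_I^N)\lesssim e(r_0)$. For $r\ge r_0$, it gives $M_q(r_0,(Q_r-Q_{r_0})k_I^N)\lesssim e(r)+e(r_0)$. In the latter case, \eqref{poly} shows that $|Q_r-Q_{r_0}|\lesssim|I|^{-1/q}(e(r)+e(r_0))$ on $\widetilde S_I$. In both cases,
$$
M_q(r,(h-Q_{r_0})\chi_{\widetilde S_I})\lesssim e(r)+e(r_0).
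$$
Integration over $1-|I|\le r<1$ gives $\|(h-Q_{r_0})\chi_{\widetilde S_I}\|_{L^q_\nu}\lesssim G(I)$. Hence $O_{N-1}(I)\lesssim G(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bmo}(ii)]
Let $n=N-1$. Since $O_n\le O_0$, by (i) it suffices to prove $\|O_0\|_\Car\lesssim\|O_n\|_\Car$. Put
$$
\rho(I)=O_n(I)\nu_I^{-1/q},\qquad D(I)=|I|\sup_{\widetilde S_I}|Q_I'|.
$$
Then $O_0(I)\lesssim\nu_I^{1/q}(\rho(I)+D(I))$. By \eqref{chain} and Cauchy's estimate,
\begin{equation}\label{recursion}
D(I)\le\tfrac12D(I^{(1)})+C\rho(I^{(1)}).
\end{equation}

We next observe that if $\deg Q\le n$, $1-|I|\le r\le1-|I|/2$ and $1-|I|/4\le r'<1$, then
\begin{equation}\label{two}
\Big(|I|\sup_{\widetilde S_I}|Q'|\Big)^q\lesssim\frac1{|I|}\int_I\big(|\Imag Q(r\xi)|^q+|\Imag Q(r'\xi)|^q\big)\,dm(\xi).
\end{equation}
Suppose not. Normalize the left side to be $1$, subtract real constants, rescale $S_I$ to unit size and pass to a limit. We obtain a non-constant polynomial whose imaginary part vanishes either on a circular arc or on segments of two distinct parallel lines. By real analyticity it vanishes on the whole circle or on both lines. The first case contradicts the maximum principle. In the second case the polynomial is periodic by reflection, which is also impossible. The same argument shows that the term with $r$ is not needed when $I=\T$.

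Fix a small $\delta>0$, and call $I$ \emph{thick} if $I=\T$ or $\nu(T_I)\ge\delta\nu_I$. We have $|\Imag Q_I|\le|f-Q_I|$. Integrating \eqref{two} in $r$ and $r'$ against $\nu$, we get $D(I)\lesssim\rho(I)$ for thick $I$, with a constant depending on $\delta$. For an arbitrary $I$, let $i^*\ge0$ be the least index such that $I^{(i^*)}$ is thick. Iteration of \eqref{recursion} gives
\begin{equation}\label{final}
O_0(I)\lesssim\nu_I^{1/q}\sum_{i=0}^{i^*}2^{-i}\rho(I^{(i)}).
\end{equation}
Note that $\nu[|J|]\le(1-\delta)^{-1}\nu[|J|/2]$ when $J$ is not thick.

If $\nu\in\DDD$ and $\delta$ is small, this inequality cannot hold for many consecutive generations. So $i^*$ is uniformly bounded, and the assertion follows from \eqref{final} and \eqref{ancestor}.

If $\om=\nu$ and $q\le p$, then \eqref{final} gives $O_0(I)\nu_I^{-1/q}\lesssim\sup_{J\supset I}O_n(J)\nu_J^{-1/q}$, which suffices.

Finally, let $\om=\nu$ and $0<\eta=\frac1p-\frac1q<1$. For $i\le i^*$ we have
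$$
\rho(I^{(i)})\le\|O_n\|_\Car\,\nu_{I^{(i)}}^\eta\lesssim\|O_n\|_\Car\Big(\frac2{1-\delta}\Big)^{i\eta}\nu_I^\eta.
$$
Choose $\delta$ so that $(2/(1-\delta))^\eta<2$. Then \eqref{final} gives $O_0(I)\lesssim\|O_n\|_\Car\,\nu_I^{1/p}$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Axler} S.~Axler, The Bergman space, the Bloch space, and commutators of multiplication operators, Duke Math. J. 53 (1986), 315--332.

\bibitem{Bon} F.~F.~Bonsall, Boundedness of Hankel matrices, J. London Math. Soc. (2) 29 (1984), 289--300.

\bibitem{Cam} S.~Campanato, Propriet\`a di una famiglia di spazi funzionali, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

\bibitem{DGHY} Y.~Duan, K.~Guo, J.~Hong and F.~Yan, Toeplitz and Hankel operators on Bergman spaces with doubling weights, arXiv:2609.23402.

\bibitem{DRWW} Y.~Duan, J.~R\"atty\"a, S.~Wang and F.~Wu, Two weight inequality for Hankel form on weighted Bergman spaces induced by doubling weights, arXiv:2209.03092.

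\bibitem{EP} S.~Eskandari and A.~Per\"al\"a, Hankel forms and measures on weighted Bergman spaces, arXiv:2409.17709.

\bibitem{HHL} T.~S.~H\"anninen, T.~P.~Hyt\"onen and K.~Li, Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$, Potential Anal. 45 (2016), 579--608.

\bibitem{HL} Z.~Hu and J.~Lu, Hankel operators on Bergman spaces with regular weights, J. Geom. Anal. 29 (2019), 3494--3519.

\bibitem{Ler} A.~K.~Lerner, A simple proof of the $A_2$ conjecture, Int. Math. Res. Not. IMRN 2013, no. 14, 3159--3170.

\bibitem{LW} Y.~Li and Z.~Wang, Strong and weak-type estimates for radial weighted Bergman projections, arXiv:2607.10742.

\bibitem{Lue} D.~H.~Luecking, Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk, J. Funct. Anal. 110 (1992), 247--271.

\bibitem{PZZ} J.~Pau, R.~Zhao and K.~Zhu, Weighted BMO and Hankel operators between Bergman spaces, Indiana Univ. Math. J. 65 (2016), 1639--1673.

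\bibitem{PPR} J.~A.~Pel\'aez, A.~Per\"al\"a and J.~R\"atty\"a, Hankel operators induced by radial Bekoll\'e-Bonami weights on Bergman spaces, Math. Z. 296 (2020), 211--238; arXiv:1806.09854.

\bibitem{PR15} J.~A.~Pel\'aez and J.~R\"atty\"a, Embedding theorems for Bergman spaces via harmonic analysis, Math. Ann. 362 (2015), 205--239.

\bibitem{PR21} J.~A.~Pel\'aez and J.~R\"atty\"a, Bergman projection induced by radial weight, Adv. Math. 391 (2021), 107950.

\bibitem{Saw} E.~T.~Sawyer, A characterization of two weight norm inequalities for fractional and Poisson integrals, Trans. Amer. Math. Soc. 308 (1988), 533--545.

\bibitem{Var} N.~Th.~Varopoulos, BMO functions and the $\overline\partial$-equation, Pacific J. Math. 71 (1977), 221--273.

\bibitem{Zhu} K.~Zhu, VMO, ESV, and Toeplitz operators on the Bergman space, Trans. Amer. Math. Soc. 302 (1987), 617--646.

\end{thebibliography}

\end{document}
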